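\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\e}{\mathrm{E}}
\newcommand{\PR}{\mathrm{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tv}[1]{\lVert #1\rVert_{TV}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eqm}{\mathrm{eq}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Mixing of Brownian particles with rank dependent drifts]{Mixing times and cutoff profiles for Brownian particles with rank dependent drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pal and Pitman characterized the rank dependent drifts for which the spacings of $N$ Brownian particles converge in total variation. We determine when this convergence takes place. For every such drift vector, with the particles started at one point, the mixing time is given by an explicit ordinary differential equation, up to an absolute constant times $\log\log N$ relaxation times. This error cannot be improved in general. For a class containing all monotone drift vectors, the transition takes a bounded number of relaxation times and has a Gaussian profile. For the Atlas model it occurs at time $N^2(\log N-\frac32\log\log N+O(1))$, and we find the limit of the distance on this window for initial configurations of arbitrary shape and diameter $O(N)$.
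\end{abstract}

\maketitle

\section{Introduction}

We study $N\ge3$ Brownian particles on the line, where the particle of rank $j$, counted from below, has drift $\delta_j$:
\[
dX_i(t)=\sum_{j=1}^N\delta_j1\{X_i(t)=X_{(j)}(t)\}\,dt+dB_i(t)\qquad(1\le i\le N).
\]
Let $\bar\delta$ be the average drift, and for $1\le k\le N-1$ put
\[
Z_k=X_{(k+1)}-X_{(k)},\qquad \alpha_k=\sum_{i\le k}(\delta_i-\bar\delta).
\]
The main theorem of Pal and Pitman on finite systems \cite[Theorem 8]{PP} says that the laws of $Z(t)$ are tight exactly when every $\alpha_k$ is positive. They then converge in total variation to the law $\nu$ of independent exponential variables with rates $2\alpha_k$. We call such drifts \emph{stable}. Our subject is the distance
\[
d_z(t)=\tv{\PR(Z(t)\in\cdot\mid Z(0)=z)-\nu}\in[0,1].
\]

The questions raised in \cite{PP} about infinitely many particles have been pursued in \cite{DT,ST,DJO,BB22}. For finite systems, Jourdain and Malrieu \cite{JM} proved a Poincar\'e inequality, uniform in $N$, for strongly monotone mean field drifts. Ichiba, Pal and Shkolnikov \cite{IPS} gave an explicit Poincar\'e constant for all stable drifts, and showed that $d_z(t)$ decays exponentially, with unspecified constants. Banerjee and Budhiraja \cite{BB20}, building on Blanchet and Chen \cite{BC}, obtained explicit Wasserstein rates. For the \emph{Atlas model}, whose drift vector is $(1,0,\dots,0)$, their bound on the time to equilibrium is $O(N^6\log^2N)$. Local rates were studied by Banerjee and Brown \cite{BBr}. In a general setting, Salez \cite{Sal} showed that a nonnegatively curved diffusion has a cutoff whenever its mixing time is much larger than its relaxation time; see also \cite{PS}. That result bounds the window by a multiple of the geometric mean of the two times. It gives neither the location of the transition nor its shape.

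To state our results, index vectors by $1\le k\le N-1$ and extend them by zero at $0$ and $N$. Define matrices $R$, $G=R^{-1}$ and $K$ by
\[
(Rq)_k=2q_k-q_{k-1}-q_{k+1},\qquad G_{jk}=\frac{(j\wedge k)(N-j\vee k)}N,\qquad K_{jk}=\frac{G_{jk}}{2\alpha_j\alpha_k}.
\]
Let $\tau$ be the largest eigenvalue of $K$. The relaxation time of $Z$ lies between $\tau$ and $4\tau$. If the spacings, started from zero, were independent exponentials at all times, their means would solve
\begin{equation}\label{ode}
\dot m=Rp,\qquad p_k=\frac1{2m_k}-\alpha_k,\qquad m(0)=0 .
\end{equation}
This equation has a unique solution (Lemma \ref{lemode}). Let $\nu_t$ be the law of independent exponentials with means $m_k(t)$, and let $\mu_t$ be the true law of $Z(t)$ when $Z(0)=0$. The function
\[
\chi(t)=\Big(\sum_k p_k(t)^2/\alpha_k^2\Big)^{1/2}
\]
decreases from $\infty$ to $0$. We define $T$ by $\chi(T)=1$.

\begin{theorem}\label{thmall}
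There is an absolute constant $C$ such that {\rm(i)} and {\rm(ii)} hold for every $N$, every stable drift vector and every $u\ge0$.

\noindent{\rm(i)} We have $T\le\tau(1+\frac12\log N)$, and
\[
d_0(T-u\tau)\ge1-2e^{-u/2}\quad(\text{if }u\tau<T),\qquad d_0(T+u\tau)\le C(\log N)^3e^{-u/5}.
\]
{\rm(ii)} For every $z$, with $\theta=\max_k(Gz)_k/\alpha_k$, we have $d_z(2\theta+u\tau)\le CNe^{-u/16}$.

\noindent{\rm(iii)} There are stable drift vectors with $N\to\infty$ and $d_0(T+\frac13\tau\log\log N)\to1$.
\end{theorem}

So, under no hypothesis beyond that of Pal and Pitman, the mixing time from $z=0$ lies between $T-O(\tau)$ and $T+O(\tau\log\log N)$, and the factor $\log\log N$ is needed.

Under a mild condition we obtain the whole transition. Put $k^*=k\wedge(N-k)$ and $c_k=(k^*)^2/(\tau\alpha_k^2)$. Call a sequence of stable drift vectors, with $N\to\infty$, \emph{regular} if $\max_kc_k=O(1)$ and
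\[
c_j\le c_k+o(1),\quad c_{N-j}\le c_{N-k}+o(1)\qquad\text{uniformly in }j\le k\le N/\log N .
\]
Every sequence with $\delta_1\ge\dots\ge\delta_N$ and $\delta_1>\delta_N$ is regular. Indeed $\alpha$ is then concave, so $c_k$ increases from each end towards the middle. Also $\alpha_k\ge k^*\max\alpha/N$ and $\tau\ge N^2/(2\pi^2\max\alpha^2)$, so $c_k\le2\pi^2$. The mean field models $\alpha_k=Na(k/N)$, monotone or not, are regular whenever $(x\wedge(1-x))/a(x)$ is positive on $(0,1)$ and extends continuously to $[0,1]$, since $\tau$ is then bounded below. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{thmprofile}
For every regular sequence and every $u\in\rr$,
\[
d_0(T+u\tau)\longrightarrow2\Phi(e^{-u}/2)-1 .
\]
Moreover $\sup_{t\ge(1-c)T}\tv{\mu_t-\nu_t}\le N^{-c}$ for large $N$, with an absolute constant $c>0$.
\end{theorem}

For the Atlas model we make the location explicit and allow general initial configurations. Write $\bar X$ for the center of mass.

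\begin{theorem}\label{thmatlas}
Start the Atlas model from deterministic configurations of diameter $O(N)$, with spacings $z=z(N)$. Suppose that the empirical measure of the points $\frac12+(X_i(0)-\bar X(0))/N$ converges weakly to $\rho$. There is a real number $A(\rho)$, given by \eqref{amp} below, such that for every $u\in\rr$
\[
d_z\Big(N^2\big(\log N-\tfrac32\log\log N+u\big)\Big)\longrightarrow2\Phi\Big(\frac{|A(\rho)|\,e^{-u/2}}{4\pi^{1/4}}\Big)-1 .
\]
If the diameter is $o(N)$, then $0<2\sqrt e-3\le-A(\rho)\le\frac32\sqrt e-2$. For any $\rho$, at most one of its dilations about $\frac12$ has $A=0$.
\end{theorem}

When $A(\rho)=0$ the theorem says only that mixing happens earlier. For general drifts and $z\ne0$ we prove only the upper bound in Theorem \ref{thmall}(ii).

Comparison with moving product measures goes back to Yau \cite{Yau}. It was used in \cite{GJMM} to obtain a Gaussian profile for an exclusion process, of the kind found by Lacoin \cite{Lac}. Synchronous couplings and their derivatives are used in \cite{BC,BB20,BBr}. Our main tool is a second order comparison, Lemma \ref{lemcomp}(b). It gives the error in \eqref{ode} a sign, and it turns the spectral gap at equilibrium into a contraction estimate far from equilibrium.

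Section \ref{secgen} proves Theorems \ref{thmall} and \ref{thmprofile}. Section \ref{secatlas} proves Theorem \ref{thmatlas}.

\section{The system with arbitrary drifts}\label{secgen}

Products and inequalities of vectors are coordinatewise, and $|\cdot|$ is the Euclidean norm. A vector $q$ is \emph{concave} if $Rq\ge0$; it is then nonnegative. Put $\norm z^2=\ip{z,Gz}$. Then $\norm{z-z'}$ is the Euclidean distance between the centered, ordered configurations with spacings $z$ and $z'$. Lipschitz constants refer to this norm. The corresponding squared gradient is $\Gamma(f)=\ip{\partial f,R\,\partial f}$, where $\partial f$ is the vector of partial derivatives. By definition, $\tau$ is the best constant in each of
\begin{equation}\label{tau}
\norm z^2\le2\tau|\alpha z|^2,\qquad |q/\alpha|^2\le2\tau\ip{q,Rq}.
\end{equation}

We first collect some known facts. Given a continuous path $y$ with $Ry(0)\ge0$, there is a unique continuous pair $(Z,L)$ with
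\[
GZ=y+L,\qquad Z\ge0,\qquad L(0)=0,
\]
where $L_k$ is nondecreasing and increases only when $Z_k=0$ \cite{HR}. By \cite[Lemma 4]{PP}, the spacings $Z^z$ started from $z$ correspond to $y(t)=Gz+W(t)-\alpha t$, where $W$ is a Brownian motion with covariance $G$. We use the same $W$ for all initial states. Write $y\preceq y'$ if $R(y'-y)$ is nonnegative and nondecreasing in time. The comparison theorem of \cite{KW,Ram} states that
\begin{equation}\label{mono}
y\preceq y'\quad\Longrightarrow\quad Z\le Z'\ \text{ and }\ L-L'\text{ is nondecreasing.}
\end{equation}

Since $\ip{Z-Z',dL-dL'}\le0$, the distance $\norm{Z^z-Z^{z'}}$ is nonincreasing. Hence the semigroup $P_t$ does not increase Lipschitz constants. Adding the drift $(Z-Z')/(t-s)$ to $Z'$ makes the two processes meet at time $t$, and this drift has norm at most $\norm{z-z'}/t$. By Girsanov's theorem and Pinsker's inequality,
\begin{equation}\label{smooth}
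0\le f\le1\quad\Longrightarrow\quad P_tf\text{ is }(4t)^{-1/2}\text{-Lipschitz.}
\end{equation}

The process is reversible, with Dirichlet form $\mathcal E(f,f)=\frac12\nu(\Gamma(f))$ on the Sobolev space $H^1(\nu)$; see \cite[\S2]{IPS}. The Poincar\'e inequality for independent exponentials and \eqref{tau} give
\[
\mathrm{Var}_\nu f\le\nu(|\partial f/\alpha|^2)\le4\tau\mathcal E(f,f).
\]
Linear functions show that the best constant is at least $\tau$. By the spectral theorem,
\begin{equation}\label{gap}
\nu(\Gamma(P_tf))^{1/2}\le e^{-t/4\tau}\nu(\Gamma(f))^{1/2}.
\end{equation}
Finally let $Z^\eqm$ be the stationary process. By \cite[Lemma 1.12]{KV}, the probability that $|g(Z^\eqm)|$ reaches $a$ by time $t$ is at most $(e/a)(\nu(g^2)+t\mathcal E(g,g))^{1/2}$. Taking $g=(f-a)^+\wedge a$ for a $b$-Lipschitz $f$, we get
\begin{equation}\label{maxineq}
\PR\Big(\sup_{s\le t}f(Z^\eqm(s))\ge2a\Big)\le e\,(1+tb^2/a^2)^{1/2}\,\nu(f>a)^{1/2}.
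\end{equation}

\begin{lemma}\label{lemcomp}
{\rm(a)} Let $\Lambda$ be continuous, nonnegative and nondecreasing, with $y(s)+\Lambda(s)$ concave for all $s\le t$. Then $GZ(t)\le y(t)+\Lambda(t)$. In particular $Gz\le Gz'$ implies $GZ^z\le GZ^{z'}$.

\noindent{\rm(b)} If $y^1\preceq y^2$, $y^1\preceq y^3$ and $y^4=y^2+y^3-y^1$, then $G(Z^2-Z^1)\le G(Z^4-Z^3)$. In particular, for $h\ge0$, the increment $G(Z^{z+h}-Z^z)$ is nondecreasing in $z$, and $GZ^z$ is convex along lines of direction $h$.
\end{lemma}

\begin{proof}
Let $U$ be a continuous path with $U(0)\le0$, such that $U_k$ is nonincreasing near every time at which $(RU)_k>0$. We claim that $U\le0$. Otherwise, for small $\eps>0$, there is a first time at which some coordinate $k$ of $U-\eps G\one$ vanishes. At that time $(RU)_k\ge\eps$. So $U_k$ was nonincreasing just before, a contradiction.

For (a) take $U=L-\Lambda$. If $(RU)_k>0$ then $Z_k>0$, so $L_k$ is locally constant. For (b) take
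\[
U=G(Z^2+Z^3-Z^1-Z^4)=L^2+L^3-L^1-L^4 .
\]
If $(RU)_k>0$, then $Z^2_k>0$ or $Z^3_k>0$, say the former. Then $L^2_k$ is locally constant, while $L^3-L^1-L^4$ is nonincreasing by \eqref{mono}.
\end{proof}

Split each of the sets $\{k\le N/2\}$ and $\{k>N/2\}$ into blocks $2^r\le k^*<2^{r+1}$. Let $D$ be the set of the $O(\log N)$ indices $j$ for which $j^*$ is a power of two, one in each block. If $k,l$ lie in the block of $j\in D$, then $G_{kl}\ge G_{jj}/2$, and $q_k\le2q_j$ for concave $q$. So the sum of a vector $h\ge0$ over this block is at most $\norm h(2/G_{jj})^{1/2}$. For concave $q$ and $h\ge0$ we obtain
\begin{equation}\label{block}
\ip{q,h}\le3\norm h\sum_{j\in D}\frac{q_j}{\sqrt{G_{jj}}},\qquad
\norm h\le3\sum_{j\in D}\ell_j(h),\quad\text{where }\ell_j(z)=\frac{(Gz)_j}{\sqrt{G_{jj}}} .
\end{equation}
The second inequality is the first with $q=Gh$. Note that $\Gamma(\ell_j)=1$.

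\begin{lemma}\label{lemgrad}
Let $\nu'$ be a product of exponential laws with means at most $1/(2\alpha_k)$. If $f$ is $1$-Lipschitz, then $\nu'(\Gamma(P_tf))^{1/2}\le C(\log N)^2e^{-t/4\tau}$.
\end{lemma}

\begin{proof}
The map $z\mapsto Z^z(t)$ is $1$-Lipschitz. So at almost every $z$ it almost surely has a Jacobian $J$, and $\Gamma(P_tf)(z)^{1/2}\le\e\norm J$, where $\norm J$ is the operator norm. The entries of $J$ are nonnegative by \eqref{mono}. Those of $GJR$ are nonnegative by Lemma \ref{lemcomp}(a), which means that the rows of $GJ$ are concave.

The adjoint of $J$ for the norm $\norm\cdot$ is $J^*=(GJR)^{\top}$. Thus $J^*J$ has nonnegative entries. By the Perron--Frobenius theorem, $\norm J=\norm{Jh}$ for some $h\ge0$ with $\norm h=1$. Both parts of \eqref{block} now give
\[
\e\norm J\le9\sum_{i,j\in D}\frac{\e(GJ)_{ij}}{\sqrt{G_{ii}G_{jj}}}=9\sum_{i,j\in D}\frac{\partial_jP_t\ell_i(z)}{\sqrt{G_{jj}}}.
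\]
Each term is nonnegative, and nondecreasing in $z$ by Lemma \ref{lemcomp}(b). Its norm in $L^2(\nu')$ is therefore at most its norm in $L^2(\nu)$. Since $q_j^2\le G_{jj}\ip{q,Rq}$ for every $q$, the latter is at most $e^{-t/4\tau}$ by \eqref{gap}.
\end{proof}

We turn to \eqref{ode}. Put
\[
v=p/\alpha,\qquad H=K^{-1},\qquad \eps(t)=1\wedge\max_kv_k(t),\qquad \sigma(t)^2=\sum_kG_{kk}\dot m_k(t)^2 .
\]
Thus $\chi=|v|$ and $Hv=2\alpha Rp$. The matrices $e^{-tH}$ have nonnegative entries.

\begin{lemma}\label{lemode}
Equation \eqref{ode} has a unique solution which is continuous at $0$ and positive for $t>0$. The vector $p(t)$ is positive, concave and nonincreasing in $t$, and
\begin{gather}
\dot v=-(1+v)^2Hv,\qquad v(t)\le K\one/t,\qquad v(t+s)\le e^{-sH}v(t),\label{vode}\\
\chi(t+s)\le e^{-s/\tau}\chi(t),\qquad\chi(\tau)\le|K\one|/\tau\le\sqrt N,\label{chi}\\
\sigma\le\norm{\dot m},\qquad\int_t^\infty\norm{\dot m}^2\le\frac{\chi(t)^2}4,\qquad\norm{\dot m(s)}^2\le\frac{\chi(t)^2}{4\tau}\quad(s\ge t+\tau).\label{speed}
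\end{gather}
\end{lemma}

\begin{proof}
Two solutions of $\dot m=Rp$ satisfy $\frac d{dt}\norm{m-m'}^2=2\ip{m-m',p-p'}\le0$. This gives uniqueness, and shows that $\norm{\dot m}$ is nonincreasing.

Start first from $p(0)=nG\one$. We have $\dot p=-2(\alpha+p)^2Rp$, so $Rp$ solves a linear system with nonnegative off-diagonal coefficients. Hence $Rp\ge0$, the vector $p$ is nonnegative and nonincreasing, and the solution is global. Also $tp(t)\le\int_0^tp\le Gm(t)\le\alpha K\one$. As $n\to\infty$, the functions $m$ converge uniformly to a solution of \eqref{ode} with the same properties. The concave vector $p$ cannot reach the rest point $0$ in finite time, so it is positive.

As $Hv\ge0$, we have $\dot v\le-Hv$. This gives the rest of \eqref{vode}, and \eqref{chi}. It also gives $\frac d{dt}\chi^2\le-4\ip{p,Rp}=-4\norm{\dot m}^2$. Together with $\dot m\ge0$ this proves \eqref{speed}.
\end{proof}

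\begin{lemma}\label{lemsigma}
Define $s_0\le\tau$ by $\chi(s_0)=N^3$. Then
\[
\int_0^{s_0}\sigma\le\sqrt\tau,\qquad\int_s^\infty\sigma^2\le C\eps(s)^2(\log N)^2\quad(s\ge s_0).
\]
\end{lemma}

\begin{proof}
By concavity $\max p\le N\min p$, and by \eqref{tau} $\chi^2\le2\tau N\max p^2$. Therefore
\[
\int_0^{s_0}\sigma\le\sqrt N\sum_km_k(s_0)\le\frac{N^{5/2}}{2\max p(s_0)}\le\sqrt\tau .
\]

Now let $a_k=\log p_k$ and $b_k=a_{k+1}-a_k$ for $1\le k\le N-2$. Concavity gives $|b_k|\le2/k^*$. Set $b_0=1$ and $b_{N-1}=-1$. From $e^x\ge1+x$ we get $(Rp)_k/p_k\le b_{k-1}-b_k$ for every $k$. After time $s$ we have $2m_kp_k=v_k/(1+v_k)\le\eps(s)$, and so
\[
\dot m_k^2=(Rp)_k\,2m_k^2|\dot p_k|\le\tfrac12\eps(s)^2(b_{k-1}-b_k)(-\dot a_k).
\]
Since $G_{kk}\le k^*$, summation by parts yields
\[
\frac{2\sigma^2}{\eps(s)^2}\le\sum_kk^*(b_{k-1}-b_k)(-\dot a_k)\le-\frac12\frac d{dt}\sum_{k=1}^{N-2}k^*b_k^2+C\sum_k\frac{-\dot a_k}{k^*}.
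\]
Integrate from $s$ to the time $t$ at which $\chi(t)=\eps(s)$. The first term contributes at most $C\log N$. Some $j$ has $p_j(s)/p_j(t)\le\chi(s)/\chi(t)\le N^3$, so every $k$ has $p_k(s)/p_k(t)\le N^5$. Hence the second term contributes at most $C(\log N)^2$. By \eqref{speed}, $\int_t^\infty\sigma^2\le\eps(s)^2/4$.
\end{proof}

\begin{proposition}\label{propmain}
For all stable drifts and $\tau\le s\le t$, with $C$ absolute,
\[
\tv{\mu_t-\nu_t}\le C(\log N)^3\big(\eps(s)+e^{-(t-s)/4\tau}\big).
\]
\end{proposition}

\begin{proof}
The density $h_r=d\nu_r/d\nu$ is proportional to $e^{-2\ip{p(r),z}}$, and is a $C^1$ curve in $H^1(\nu)$ for $r>0$. For Lipschitz $f$ and $g$ we have
\[
\frac\partial{\partial t}\nu_r(P_tf)=-\mathcal E(h_r,P_tf)=\nu_r\ip{\dot m,\partial P_tf},\qquad
\frac\partial{\partial r}\nu_r(g)=\nu_r\ip{\dot m\,z/m,\partial g},
\]
the second by scaling the exponential variables. Thus, with $V_r(z)=\dot m(r)(z/m(r)-1)$,
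\begin{equation}\label{duhamel}
\nu_t(f)-\mu_t(f)=\int_0^t\nu_r\ip{V_r,\partial P_{t-r}f}\,dr .
\end{equation}
Under $\nu_r$ the coordinates of $V_r$ are independent and centered, so $\nu_r(\norm{V_r}^2)=\sigma(r)^2$.

Let $0\le f\le1$. We may assume $t\ge s+2\tau$, since otherwise the claim is trivial. By \eqref{smooth} and Lemma \ref{lemgrad} applied to $P_\tau f$, the right side of \eqref{duhamel} is at most
\[
\frac{C(\log N)^2}{\sqrt\tau}\int_0^{t-\tau}e^{-(t-r)/4\tau}\sigma(r)\,dr+\int_{t-\tau}^t\frac{\sigma(r)}{\sqrt{t-r}}\,dr .
\]
Split the first integral at $s_0$ and $s$. Lemma \ref{lemsigma} and the Cauchy--Schwarz inequality give the required bound for it. In the same way, the part of the second integral up to $t-\tau/N$ is at most $C\eps(s)(\log N)^{3/2}$. On the rest, \eqref{speed} and $\chi(s)\le\sqrt N\eps(s)$ give $\sigma\le\eps(s)(N/4\tau)^{1/2}$, so this part is at most $\eps(s)$.
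\end{proof}

\begin{proof}[Proof of Theorem \ref{thmall}]
(i) The bound on $T$ follows from \eqref{chi}. The entropy of $\nu$ relative to $\nu_t$ is $\sum(v_k-\log(1+v_k))\le\chi^2/2$, so $\tv{\nu_t-\nu}\le\chi(t)/2$. The upper bound on $d_0$ now follows from \eqref{chi} and Proposition \ref{propmain}, with $s=T+\tau+u\tau/5$ and $t=T+\tau+u\tau$.

For the lower bound, fix $t=T-u\tau$ and write $p,v,\chi$ for their values at $t$. Let $f(z)=\varphi(\ip{p,z})$, with $\varphi$ convex, nondecreasing and Lipschitz. We have $\ip{p,z}=\ip{Rp,Gz}$ and $Rp\ge0$. So Lemma \ref{lemcomp}(b) shows that $P_{t-r}f$ is convex in each coordinate. Hence $z_k$ and $\partial_kP_{t-r}f$ are nonnegatively correlated under $\nu_r$, and \eqref{duhamel} gives $\mu_t(f)\le\nu_t(f)$. By monotone convergence this holds for $f=e^{\ip{p,z}}$. By the Cauchy--Schwarz inequality,
\[
(1-d_0(t))^2\le\mu_t(f)\,\nu(1/f)\le\prod_k\Big(1+\frac{v_k^2}{4(1+v_k)}\Big)^{-1}\le\Big(1+\frac{\chi^2}{4(1+\chi)}\Big)^{-1}\le\frac4\chi .
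\]
Finally $\chi\ge e^u$ by \eqref{chi}.

(ii) Let $\beta=\alpha-Gz/(2\theta)\ge\alpha/2$, with $\beta=\alpha$ if $z=0$. Use a tilde for the system with $\beta$ in place of $\alpha$, driven by the same $W$. Then $\tilde\tau\le4\tau$. For $t\le2\theta$ the vector
\[
G\tilde Z^\eqm(t)+(1-t/2\theta)Gz=Gz+W(t)-\alpha t+G\tilde Z^\eqm(0)+\tilde L(t)
\]
is concave. By Lemma \ref{lemcomp}(a), $\xi=Z^z(2\theta)$ and $\xi'=\tilde Z^\eqm(2\theta)$ satisfy $G\xi\le G\xi'$. Restart the clock at $2\theta$. The two parts of Lemma \ref{lemcomp} give
\[
G(Z^\xi-Z^0)\le G(Z^{\xi'}-Z^0)\le G(\tilde Z^{\xi'}-\tilde Z^0).
\]
By convexity along rays, \eqref{tau} and \eqref{gap},
\[
\e\,\ell_j\big(\tilde Z^{\xi'}(r)-\tilde Z^0(r)\big)\le\e\ip{\xi',\partial\tilde P_r\ell_j(\xi')}\le C\sqrt{N\tau}\,e^{-r/16\tau}.
\]
As $Z^\xi\ge Z^0$, \eqref{block} gives $\e\norm{Z^\xi(r)-Z^0(r)}\le CN\sqrt\tau e^{-r/16\tau}$. The same bound holds when $\xi$ has law $\nu$, on taking $\beta=\alpha$ and $\xi'=\xi$. Use the triangle inequality, and then \eqref{smooth} with $t=\tau$.

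(iii) Let $M\to\infty$ and $N=M^{10(M+1)}$. Mark the indices $k_r=M^{10r}$, $1\le r\le M$. Take $\alpha_k=\sqrt{G_{kk}}$ at marked indices. At all others let $\alpha_k$ be one number $\Lambda$, sufficiently large in terms of $M$. On the marked indices $2K$ has unit diagonal, and its other entries are at most $M^{-5}$. The remaining entries of $K$ are as small as we please. So $\tau\to\frac12$ and $|K\one|\le\sqrt M$, and \eqref{chi} gives $T\le(\frac14+o(1))\log M$. Since $\log\log N\sim\log M$, it suffices to show that $d_0(t)\to1$ for $t=\frac12\log M$.

Let $Y_r=\alpha_{k_r}Z^0_{k_r}$ and $E_r=\ell_{k_r}(Z^0)-Y_r\ge0$. Then $Y_r$ is the reflection at zero of $B_r(s)-s-E_r(s)$. Here $B_r=W_{k_r}/\alpha_{k_r}$ are standard Brownian motions, with covariance matrix at most $2I$. We use $Z^0\le Z^\eqm$ and \eqref{maxineq}. With probability tending to one, up to time $t$, all $Y_r$ are at most $2M^2$ and all unmarked spacings are at most $2\Lambda^{-1/2}$. Then $E_r\le3M^{-2}$. So $\sum Y_r(t)$ is within $o(1)$ of $\sum Y_r'(t)$, where $Y_r'$ is the reflection of $B_r(s)-s$. By Spitzer's identity,
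\[
\tfrac12-\e Y'_r(t)=\int_t^\infty s^{-1}\e(B_r(s)-s)^+ds=M^{-1/4+o(1)}.
\]
The Gaussian Poincar\'e inequality gives $\mathrm{Var}\sum Y'_r(t)\le2Mt$. Thus $\sum Y_r(t)\le M/2-M^{2/3}$ with probability tending to one. Under $\nu$ the same statistic has mean $M/2$ and variance $M/4$.
\end{proof}

We shall use the following fact twice. Let $\nu'$ be the product of exponential laws with rates $2\alpha_k(1+v_k)$. Then
\begin{equation}\label{lan}
\max_k|v_k|\to0,\quad|v|\to b\qquad\Longrightarrow\qquad\tv{\nu'-\nu}\to2\Phi(b/2)-1 .
\end{equation}
Indeed, by Lindeberg's theorem $\log(d\nu'/d\nu)$ converges under $\nu$ to the normal law with mean $-b^2/2$ and variance $b^2$. The distance equals $\nu((1-d\nu'/d\nu)^+)$.

\begin{proof}[Proof of Theorem \ref{thmprofile}]
We use Hardy's inequality and an elementary identity:
\begin{equation}\label{hardy}
\sum_k\frac{q_k^2}{(k^*)^2}\le4\ip{q,Rq},\qquad
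\ip{\zeta q,R(\zeta q)}=\ip{\zeta^2q,Rq}+\sum_{k=1}^{N-2}q_kq_{k+1}(\zeta_{k+1}-\zeta_k)^2 .
\end{equation}

\noindent{\bf Step 1.} [$T\sim\frac12\tau\log N$.] Fix $\gamma\in(0,1)$ and let $B=\{k:k^*\ge N^{1-\gamma}\}$. Let $\tau_B$ be the largest eigenvalue of the restriction $K_B$ of $K$ to $B$. It is the best constant in $\sum_{k\in B}q_k^2/\alpha_k^2\le2\tau_B\ip{q,Rq}$. Let $\bar c$ be the maximum of $c_k$ over $B'=\{k:k^*\le N^{1-\gamma/2}\}$.

Choose smooth functions $\zeta,\zeta'$ of $\log k^*/\log N$, supported on $B$ and $B'$, with $\zeta^2+\zeta'^2=1$. By \eqref{hardy}, uniformly in $q$,
\[
\ip{\zeta q,R(\zeta q)}+\ip{\zeta'q,R(\zeta'q)}\le(1+o(1))\ip{q,Rq}.
\]
Hence $\tau\le(1+o(1))\max(\tau_B,2\bar c\tau)$. By regularity, $c_k\ge\bar c-o(1)$ on one of the two intervals where $N^{1-\gamma/2}\le k^*\le N^{1-\gamma/4}$. Vectors $\sqrt{k^*}\,\psi(\log k^*/\log N)$ supported there, with $\psi$ smooth, attain Hardy's constant asymptotically. So $\tau_B\ge(2\bar c-o(1))\tau$, and therefore $\tau_B/\tau\to1$.

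Let $w$ be the Perron vector of $K_B$, with largest entry $w_k=1$, extended by zero. Then $\tau_B^2=(K_Bw)_k^2\le\tau_BK_{kk}|w|^2$ and $K_{kk}\le\tau c_k/k^*$. So $|w|^2\ge N^{1-\gamma-o(1)}$. The function $\gamma\exp(-(1+\gamma)^2t/\tau_B)Kw/\tau_B$ is a subsolution of the cooperative system $\dot v=-(1+v)^2Hv$. As $v(0+)=\infty$, it lies below $v$. Thus
\[
T\ge(1+\gamma)^{-2}\tau_B\log(\gamma|w|).
\]
Let $N\to\infty$ and then $\gamma\to0$, and recall the upper bound on $T$.

\medskip\noindent{\bf Step 2.} [Estimate of $\eps$.] Now let $\gamma$ be a small absolute constant and $\zeta_k=(N/k^*)^\gamma$, so that $|\zeta|\le C\sqrt N$. By \eqref{hardy}, $\ip{\zeta^2q,Rq}\ge(1-C\gamma^2)\ip{\zeta q,R(\zeta q)}$. With \eqref{tau} this gives $|\zeta e^{-rH}\one|\le|\zeta|e^{-(1-C\gamma^2)r/\tau}$. Put $s=(\frac12-\gamma^2)\tau\log N$. By \eqref{vode}, $v(s)\le\tau^{-1}\int_{s-\tau}^\infty e^{-rH}\one\,dr$, so $|\zeta v(s)|\le CN^{C\gamma^2}$.

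If $k^*\le\sqrt N$, it follows that $v_k(s)\le CN^{C\gamma^2-\gamma/2}$. If $k^*>\sqrt N$, then \eqref{chi} and \eqref{speed} give
\[
v_k(s)^2\le2K_{kk}\norm{\dot m(s)}^2=O(N^{2\gamma^2-1/2}).
\]
So $\eps(s)\le N^{-\gamma/4}$ for large $N$. Proposition \ref{propmain} and Step 1 now prove the second assertion of the theorem.

\medskip\noindent{\bf Step 3.} [The profile.] By \eqref{lan} it remains to show that $\chi(T+u\tau)\to e^{-u}$. The function $F(r)=\log|e^{-rH}v(s)|$ is convex, with $F'\le-1/\tau$. Since $Hv\ge0$, \eqref{vode} implies
\[
F((1+\eps(s))^2r)\le\log\chi(s+r)\le F(r).
\]
Let $r_0=T-s\sim\gamma^2\tau\log N$. By \eqref{chi}, $F(0)\le(1+o(1))r_0/\tau$ and $F(r_0/2)\ge r_0/2\tau$. Convexity forces $F'=-(1+o(1))/\tau$ on $[r_0/2,\infty)$. Hence $\log\chi(s+r)=F(r)+o(1)$ on $[r_0/2,2r_0]$, and $\log\chi(T+u\tau)\to-u$.
\end{proof}

\section{The finite Atlas model}\label{secatlas}

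In this section we measure space in units of $N-1$ and time in units of $N(N-1)$. We place the center of mass at $\frac12$ and number the particles from the top: $x_1\ge\dots\ge x_N$. Write $\ip g_x=N^{-1}\sum_jg(x_j)$. Local times cancel in symmetric functions, so It\^o's formula for a smooth $g(s,r)$ reads
\begin{equation}\label{ito}
d\ip g_x=\ip{\partial_sg+\tfrac12g''-g'}_x\,ds+g'(s,x_N)\,ds+\frac1N\sum_jg'(s,x_j)\,d\beta_j .
\end{equation}
Here the $\beta_j$ are standard Brownian motions with pairwise correlation $-1/(N-1)$.

Take $g=e^{3r/2}$. Since $x_N\le\frac12$, the drift is at most $C-\frac38\ip g_x$. So for initial configurations as in Theorem \ref{thmatlas}, $\e\ip{e^{3r/2}}_{x(s)}$ is bounded uniformly in $N$ and $s$.

At equilibrium, the heights of the other $N-1$ particles above $x_N$ are the order statistics of independent exponentials with mean $N/(2N-2)$. In particular $x_N$ has mean zero, and the empirical measure converges to $2e^{-2r}dr$ on $(0,\infty)$.

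Hydrodynamic limits of Atlas systems are described by free boundary problems in \cite{CDSS,AB}. We need only the existence of the limit.

\begin{lemma}\label{lemhydro}
Under the hypotheses of Theorem \ref{thmatlas}, for each $s\ge0$ the empirical measure of $x(s)$ converges in probability to a deterministic law $\rho_s$, which depends only on $\rho$ and $s$.
\end{lemma}

\begin{proof}
Take independent systems $x,x'$ of sizes $N,N'$, and let $\zeta$ be the difference of their empirical measures. Let $w(r)=\int(r-r')^+\zeta(dr')$, which has compact support. Then
\[
F=\int w^2\,dr=\frac1{12}\iint|r-r'|^3\zeta(dr)\zeta(dr')
\]
is a $C^2$ function of the positions, symmetric in each system. Its drift is
\[
\int w\,d\zeta+2\int_{x'_{N'}}^{x_N}w\,dr+\frac{\sum_{i,j}|x_i-x_j|}{2N^2(N-1)}+\frac{\sum_{i,j}|x'_i-x'_j|}{2N'^2(N'-1)} .
\]
The first term is $-\int(w')^2\le0$. The second is also nonpositive, because between the two lowest particles only the lower system contributes to $w$. Hence $\e F(s)\le F(0)+Cs(1/N+1/N')$, which tends to zero as $N,N'\to\infty$. The two systems are independent, so the empirical measures converge in probability, as distributions, to a deterministic limit. The exponential moment bound gives weak convergence.
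\end{proof}

We shall show that the following limit exists and is the constant in Theorem \ref{thmatlas}:
\begin{equation}\label{amp}
A(\rho)=\lim_{s\to\infty}e^{s/2}\Big(2+\int(r-2)e^r\rho_s(dr)\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmatlas}]
Fix $u$ and let $t=\log N-\frac32\log\log N+u$. We write $O_P$ and $o_P$ for bounds in probability, always uniform in the parameters $s\le t$, $j$ and $r$ where these appear.

Run three systems with the same noise: $x^0$ from zero spacings, $x^z$ from $z$, and the stationary $x^\eqm$. Let $x$ be either $x^z$ or $x^\eqm$, and put
\[
\eta_j=x_j-x_j^0,\qquad S_j=\sum_{i\le j}\eta_i,\qquad w(s,r)=\frac1N\sum_j\big[(x_j-r)^+-(x^0_j-r)^+\big].
\]
By \eqref{mono}, $S_j$ is concave in $j$ and nonincreasing in time, with $S_0=S_N=0$. In particular $|\eta_N|=S_{N-1}$ is nonincreasing. We have $\ip g_x-\ip g_{x^0}=\int g''w\,dr$. If $n(r)$ and $n^0(r)$ count the particles of $x$ and $x^0$ above $r$, then
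\begin{equation}\label{sandwich}
0\le S_{n^0(r)}\le Nw(s,r)\le S_{n(r)} .
\end{equation}

\noindent{\bf Step 1.} [Rough estimates.] By \eqref{maxineq} and Chernoff's bound, $\sup_{s\le t}|x_N^\eqm|\le N^{-1/3}$ with probability tending to one. Take $g=e^{3r/2+3s/8}$ in \eqref{ito}. We find that
\[
\big(\ip g_x-\ip g_{x^0}\big)+\frac32\int_0^se^{3s'/8}\big(e^{3x^0_N/2}-e^{3x_N/2}\big)ds'
\]
is a local martingale with initial value $O_P(1)$. Both terms are nonnegative, so both are $O_P(1)$. Now $x_N^0\ge x_N^\eqm$, and $|\eta_N|$ is nonincreasing and initially $O_P(1)$. Applying this to both choices of $x$, we get
\begin{equation}\label{bottom}
|\eta_N(s)|=O_P(e^{-3s/8}),\qquad|x_N(s)|+|x_N^0(s)|=O_P(e^{-s/3}).
\end{equation}

In each system $\ip{e^{3r/2}}+C(t-s)$ is a nonnegative local supermartingale, so $\ip{e^{3r/2}}=O_P(t)$. In particular, with probability tending to one, all particles stay in $[-t,t]$. Since $\eta_j\ge-|\eta_N|$,
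\begin{equation}\label{lone}
\begin{split}
\sum_j\big|e^{3x_j/2}-e^{3x^0_j/2}\big|&\le N\big(\ip{e^{3r/2}}_x-\ip{e^{3r/2}}_{x^0}\big)+3N|\eta_N|\ip{e^{3r/2}}_{x^0}\\
&=O_P(tNe^{-3s/8}).
\end{split}
\end{equation}
We have $x_1^\eqm(t)=\frac12\log N+O_P(1)$. So \eqref{bottom} and the term $j=1$ of \eqref{lone} give
\begin{equation}\label{top}
\max_j|\eta_j(t)|=O_P(N^{-1/9}),
\end{equation}
first for $x=x^\eqm$, and then for $x=x^z$ because $x^z_1\ge x_1^0$. By \eqref{top} and Chernoff's bound for the stationary system, at time $t$
\begin{equation}\label{count}
n(r),\ n^0(r)=(1+o_P(1))Ne^{-2r}\qquad(\tfrac12\le r\le\tfrac37\log N).
\end{equation}

\medskip\noindent{\bf Step 2.} [A heat equation.] Put $\omega(s,r)=e^{r+s/2}w(s,r)$, and define a signed measure on $[0,t]\times\rr$ by
\[
\Sigma=\delta_0(ds)\,\omega(0,r)\,dr-e^{r+s/2}1\{x_N(s)<r<x_N^0(s)\}\,ds\,dr .
\]
Let $\kappa$ be a smooth solution of $\partial_s\kappa+\frac12\kappa''=0$, and choose $g$ with $g''=e^{r+s/2}\kappa$. Then $\partial_sg+\frac12g''-g'$ is affine in $r$, so it has the same average over $x$ and $x^0$. By \eqref{ito},
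\begin{equation}\label{heat}
\int\kappa(s,r)\,\omega(s,r)\,dr=\int_{[0,s]\times\rr}\kappa\,d\Sigma+M_\kappa(s),
\end{equation}
where $M_\kappa$ is a local martingale.

For positive numbers, $\sum(a_j-b_j)^2\le(\sum|a_j^{3/2}-b_j^{3/2}|)^{4/3}$. So by \eqref{lone} the quadratic variation of $M_\kappa$ on $[0,t]$ is at most $\sup_{s\le t,|r|\le t}\kappa^2$ times
\[
2N^{-2}\int_0^te^s\sum_j(e^{x_j}-e^{x_j^0})^2ds=O_P(t^{4/3}N^{-1/6}).
\]
We shall use $O(t^2)$ deterministic functions $\kappa$, all $O(t)$ on $|r|\le t$. By the exponential martingale inequality, $M_\kappa=O_P(N^{-1/15})$ for all of them simultaneously.

By Step 1, $\int e^{r/2}\omega(0,r)dr=O_P(1)$, and $\omega(0,\cdot)$ vanishes below $x_N(0)$. So all its absolute moments are $O_P(1)$. By \eqref{bottom}, the negative part of $\Sigma$ lives where $r=O_P(1)$, and
\begin{equation}\label{sink}
\int_{x_N(s)}^{x_N^0(s)}|r|e^{r+s/2}dr=O_P(e^{-s/5}).
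\end{equation}
In particular $A_N:=\int r\,d\Sigma=O_P(1)$.

Let $\mathsf p_s$ be the $N(0,s)$ density. For $q\in t^{-1}\mathbb Z\cap[\frac12,t]$, let $\phi_q$ be a smooth probability density supported within $1/t$ of $q$, with $\phi_q=O(t)$ and $\phi_q'=O(t^2)$. Take
\[
\kappa(s,r)=\int\phi_q(q')\big[\mathsf p_{t-s}(q'-r)-\mathsf p_{t-s}(q'+r)\big]dq' .
\]
This function is odd in $r$, and $|\kappa|\le Ct^2|r|$. For $s\le t/2$, the bounds $\mathsf p_s''=O(s^{-3/2})$ and $\partial_s\mathsf p_s'=O(s^{-2})$ give
\[
\kappa(s,r)=-2r\,\mathsf p_t'(q)+O\big(t^{-3/2}|r|(1+|r|+s)\big).
\]
Insert this in \eqref{heat} at time $t$. Times $s>t/2$ are negligible by \eqref{sink}, and $\omega(t,\cdot)$ vanishes below $x_N(t)=o_P(1)$. With $\varphi(r)=\sqrt{2/\pi}\,re^{-r^2/2}$ we obtain, uniformly in $q$,
\begin{equation}\label{omega}
\int\phi_q(r)\,\omega(t,r)\,dr=A_N\,t^{-1}\varphi(q/\sqrt t)+O_P(t^{-3/2}).
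\end{equation}

We also take $\kappa=\mathsf p_{t+1-s}(r)$. The left side of \eqref{heat} is then nonnegative, and the positive part of $\Sigma$ contributes $O_P(t^{-1/2})$. Keeping only times $s\in[t-1,t]$ in the negative part, we find
\begin{equation}\label{bottom2}
|\eta_N(t)|=O_P(t^{-1/2}e^{-t/2})=O_P(N^{-1/2}t^{1/4}).
\end{equation}

\medskip\noindent{\bf Step 3.} [The displacement at time $t$.] Put
\[
r_j=\tfrac12\log(N/j),\qquad h_j=\tfrac12j^{-1/2}t^{-1/4}\varphi(r_j/\sqrt t),\qquad a_N=e^{-u/2}A_N .
\]
Then $\max h_j\to0$ and $|h|^2\to\frac12\int_0^\infty\varphi^2=1/(4\sqrt\pi)$. We claim that
\begin{equation}\label{disp}
|\eta(t)-a_Nh|=o_P(1).
\end{equation}

Let $N^{1/5}\le j\le N/e^2$ and $|r-r_j|\le2/t$. By \eqref{sandwich}, \eqref{count} and the concavity of $S$, we have $\omega(t,r)=(1+o_P(1))e^{t/2}S_j/\sqrt{Nj}$. Since $\sqrt Ne^{-t/2}\sim t^{3/4}e^{-u/2}$, \eqref{omega} becomes
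\begin{equation}\label{S}
S_j=2j\,(a_N+o_P(1))\,h_j+O_P(t^{-3/4}\sqrt j).
\end{equation}
Taking $j=\lfloor N/e^2\rfloor$ and using concavity, we get $\max S=O_P(t^{-3/4}\sqrt N)$.

Fix $\gamma>0$ and let $I=\{j:\gamma\le r_j/\sqrt t\le1/\gamma\}$. For $j\in I$ and $j/2\le i\le2j$, \eqref{S} gives $S_i=2\sqrt{ij}\,(a_N+o_P(1))h_j$. By concavity, $\eta_j$ lies between the slopes of the chords to the left and to the right of $j$. Hence $\eta_j=(a_N+o_P(1))h_j$ on $I$.

Off $I$ we treat the two signs separately. By \eqref{bottom2},
\[
\sum_j(\eta_j^-)^2\le|\eta_N|\max S=O_P(t^{-1/2}).
\]
In $\sum(\eta_j^+)^2$, the indices $j<N^{1/5}$ contribute $o_P(1)$ by \eqref{top}. For the others use $\eta_j^+\le S_j/j$. The indices $j>N/e^2$ contribute $O_P(t^{-3/2})$. By \eqref{S}, the remaining indices outside $I$ contribute $O_P(\sum_{j\notin I}h_j^2+t^{-1/2})$, uniformly in $\gamma$. The sum $\sum_{j\notin I}h_j^2$ tends to zero as $N\to\infty$ and then $\gamma\to0$. This proves \eqref{disp}.

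\medskip\noindent{\bf Step 4.} [The amplitude.] Write $A_N^z$ and $A_N^\eqm$ for the two versions of $A_N$. Let $g(r)=(r-2)e^r$, so that $g''=re^r$. Take $\kappa=r$ in \eqref{heat} and use \eqref{sink}:
\[
A_N^z-A_N^\eqm=e^{s/2}\big(\ip g_{x^z(s)}-\ip g_{x^\eqm(s)}\big)+O_P(e^{-s/5})+o_P(1).
\]
For fixed $s$ we have $\ip g_{x^\eqm(s)}\to-2$. Also $\ip g_{x^z(s)}\to\int g\,d\rho_s$, by Lemma \ref{lemhydro} and the exponential moment bound. The left side does not depend on $s$. Hence the limit \eqref{amp} exists, and $A_N^z-A_N^\eqm\to A(\rho)$ in probability.

If the diameter is $o(N)$, then $\rho$ is the point mass at $\frac12$. To compute $A(\rho)$ we may take $z=0$, so $-A(\rho)=\lim A_N^\eqm$. For $x=x^\eqm$,
\[
\int\omega(0,r)\,dr\to2-\sqrt e,\qquad\int r\,\omega(0,r)\,dr\to\tfrac32\sqrt e-2 .
\]
The negative part of $\Sigma$ lives on $-N^{-1/3}\le r\le\frac12$. By \eqref{heat} with $\kappa=1$, its mass is at most $2-\sqrt e+o_P(1)$. This gives the stated bounds on $-A(\rho)$.

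By Lemma \ref{lemcomp}(b), $S_j(t)$ is a convex function of $c\ge0$ when the initial spacings are $cz$. So \eqref{S}, with $r_j\sim\sqrt t$, shows that $A$ is convex in the dilation factor $c$. Being negative at $c=0$, it vanishes at most once.

\medskip\noindent{\bf Step 5.} [Total variation.] Let $a=e^{-u/2}A(\rho)$. By Steps 3 and 4,
\[
|x^z(t)-x^\eqm(t)-ah|=o_P(1).
\]
The spacings $Y_j=x_j^\eqm(t)-x^\eqm_{j+1}(t)$ are independent exponentials with means $N/(2j(N-1))$. Let $\nu'$ be the law of $Y'=((1+ah_j)Y_j)_j$. Since $\varphi$ is bounded and Lipschitz,
\begin{equation}\label{hdiff}
h_j-h_{j+1}=h_j\,\e Y_j+O\big(t^{-1/4}j^{-5/2}+t^{-3/4}j^{-3/2}\big).
\end{equation}
Consider the vector $\xi_j=h_jY_j-(h_j-h_{j+1})$. We have
\[
\e\norm\xi^2\le\sum_i\Big(\sum_{j\ge i}\e\xi_j\Big)^2+\sum_jj\,\mathrm{Var}\,\xi_j=O(t^{-1/2}).
\]
So the spacings of $x^z(t)$ are within $o_P(1)$ of $Y'$ in the norm $\norm\cdot$. By \eqref{smooth}, for fixed $\gamma>0$, their law at time $t+\gamma$ is within $o(1)$ of $\nu'P_\gamma$ in total variation.

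The density $f=d\nu'/d\nu$ is proportional to $\exp(\sum q_jY_j)$, where $q_j=ah_j/((1+ah_j)\e Y_j)$. We have $\nu(f^2)=\prod(1-a^2h_j^2)^{-1}=O(1)$. By \eqref{hdiff},
\[
\ip{q,Rq}\le C\sum_j\big(h_j^2+j^2(h_j-h_{j+1})^2\big)=O(1).
\]
Hence $\mathcal E(f,f)=O(1)$ in the present units, and $\nu((P_\gamma f-f)^2)\le\gamma\,\mathcal E(f,f)=O(\gamma)$. By \eqref{lan}, the distance to equilibrium at time $t+\gamma$ is therefore
\[
2\Phi\Big(\frac{|A(\rho)|e^{-u/2}}{4\pi^{1/4}}\Big)-1+O(\sqrt\gamma)+o(1),
\]
with the constant in $O(\sqrt\gamma)$ locally bounded in $u$. The distance is monotone in time. Replacing the time unit $N(N-1)$ by $N^2$ changes $u$ by $o(1)$. Letting $\gamma\to0$ completes the proof.
\end{proof}

\end{document}
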